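# Discerning Information Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Empirical models of discrete games must say which of the payoff shocks hidden from the researcher are also hidden from the other players. This paper shows that the data can settle that question. Payoffs in a binary game contain a public shock and a private shock, both with unknown distributions. There may be multiple equilibria, and play need only be rationalizable. With two players, an exclusion restriction, and private shocks whose tails are unbounded and thin, the whole model is point identified: the payoffs, the law of each private shock, an arbitrary joint law of the public shocks, and the distribution of play. Complete information is then discernible from incomplete information, and Bayesian Nash equilibrium from other rationalizable behavior. With any number of players and no exclusion restriction, the shock distributions remain identified if the public shock is a normal vector plus a bounded one. Logit shocks are covered when interactions are weak. With bounded private shocks, complete and incomplete information can be observationally equivalent.

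**Keywords** Discrete games · Private information · Unobserved heterogeneity · Multiple equilibria · Identification

**JEL classification** C14 · C57 · C72

## 1. Introduction

An empirical model of a game specifies how the players behave and what they know. Kashaev and Salcedo (2019) study the first choice. They call a solution concept *discernible* if the data reveal whether it was used, and they prove that Nash equilibrium is discernible in binary games of complete information. The second choice is usually made by assumption. One literature supposes that the players see every payoff shock (Tamer, 2003; Bajari et al., 2010). Another supposes that each player sees only her own (Seim, 2006; de Paula and Tang, 2012). Grieco (2014) allows both public and private shocks, and finds that more restrictive assumptions can give qualitatively misleading counterfactuals.

This paper asks whether the two kinds of shocks can be separated when neither distribution is known. A player's own incentives depend only on the sum of her shocks. The split matters only through the reactions of her rivals, and those reactions are confounded with correlation among the public shocks and with equilibrium selection. I nevertheless obtain three identification results.

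1. Suppose that play is rationalizable and satisfies the exclusion restriction of Kashaev and Salcedo, and that the private shocks belong to a nonparametric class that includes all finite normal mixtures. Then the payoffs, the law of every private shock, and the joint law of every pair of public shocks are identified. No complete-information model generates the same data. With two players, the distribution of play is identified too. Nothing is assumed about the law of the public shocks (Theorem 4.2).
2. Without the exclusion restriction, and with any number of players, the payoffs and all shock distributions are identified if the public shock is a normal vector plus an independent bounded vector. This covers both normal and finitely supported heterogeneity (Theorem 5.1).
3. If interactions are weak enough to make the equilibrium unique, the whole model is identified for any number of players and arbitrary public shocks. Here the class of private shocks includes the logistic (Theorem 5.2).

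The proofs rest on a factorization. Suitable derivatives of equilibrium entry probabilities have Laplace transforms that split into one factor for each player. The ratio of two such transforms does not involve the public shocks. Equilibrium selection perturbs the transforms only by terms of exponential growth, while the factors grow faster than any exponential. Selection can therefore be removed, and what remains determines the quantile function of each private shock.

The closest work is Grieco (2014) and Aguirregabiria and Mira (2019). Grieco takes both shocks to be normal, identifies the payoff parameters, and treats the model as a whole as partially identified. Theorem 5.1 shows that, under large support, the variances and the correlation in such a model are point identified as well, provided the private shocks are nondegenerate. Aguirregabiria and Mira allow more general payoffs than I do. They require finitely supported heterogeneity, a known law for the private shocks, rank conditions, and at least three players. Khan and Nekipelov (2018) leave the law of the public shocks unknown but take that of the private shocks as known. Lewbel and Tang (2015) and Liu et al. (2017) identify the law of private shocks in models without public ones. Magnolfi and Roncoroni (2023) and Han et al. (2026) consider much larger families of information structures, and obtain bounds and one-sided tests. I know of no earlier result that point identifies both distributions nonparametrically.

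Several devices are borrowed. Sending covariates to infinity to recover payoffs and to isolate pairs of players follows Tamer (2003) and Kashaev and Salcedo. Parametrizing the equilibrium graph by cutoffs is in the spirit of Kohlberg and Mertens (1986). Cross-multiplying two outputs to cancel an unknown kernel is standard in blind deconvolution (Xu et al., 1995), and Gassiat et al. (2022) use analyticity to remove noise with an unknown law.

## 2. Motivating Example

Two firms decide whether to enter a market. Firm $i$, facing rival $j$, earns $y_i(z_i-y_j-e_i-\nu_i)$. Everyone observes $z$. Both firms observe $e$, whose law is arbitrary. Only firm $i$ observes $\nu_i$. Let $v=z-e$. Call the firm with the larger $v_i$ the leader $\ell$, breaking ties in favor of firm 1, and call the other firm $f$.

### 2.1. Failure of Discernibility

In the first model, $\nu_1$ and $\nu_2$ are independent and uniform on $[-b,b]$, where $0<b\le 1/2$. Their distribution function satisfies
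$$\min\{1,x+b\}\le G(x)\le\max\{0,x+1-b\}.$$
The entry probabilities $p_\ell=G(v_\ell)$ and $p_f=G(v_f-1)$ form a Bayesian Nash equilibrium; that is, $p_i=G(v_i-p_j)$ for both firms. There are two cases to check.

- If $v_f\le1-b$, then $p_f=0$ and $p_\ell\ge v_f+b$, so $G(v_f-p_\ell)=0$.
- If $v_f>1-b$, then $p_\ell=1$ and $p_f\le v_f-b$, so $G(v_\ell-p_f)=1$.

In each case one action is certain. The outcome therefore has the same law as $(\mathbf 1\{\eta<v_\ell\},\mathbf 1\{\eta<v_f-1\})$ for a single draw $\eta\sim G$.

In the second model there are no private shocks, and the public shock is $e+(\eta,\eta)$. The more profitable firm enters if its monopoly profit is positive, and the other enters if its duopoly profit is positive. This is a pure Nash equilibrium under complete information. It generates the same distribution of outcomes as the first model at every $z$.

### 2.2. Importance of Discernibility

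Let $e=0$ and consider a market with $z=0$. It is served with probability $1/2$ in both models. Suppose that a regulator refunds each entrant's loss from competition. In the first model the firms then enter independently, and the market is served with probability $3/4$. In the second model they enter together, and the probability stays at $1/2$. No data on $(y,z)$ can tell the regulator whether the policy works.

Both models satisfy Assumptions 1–4 below. The equivalence is possible because the private shocks are bounded.

## 3. Framework

### 3.1. Payoffs and Information

There are $n\ge2$ players. Player $i$ chooses $y_i\in\{0,1\}$ and receives
$$y_i\big(\alpha_i(y_{-i})+z_i-e_i-\nu_i\big).$$
The researcher observes $y$ and $z$. All players observe $z$ and the *public shock* $e\sim F$, so the index $v=z-e$ is common knowledge. Only player $i$ observes her *private shock* $\nu_i\sim G_i$. Information is *complete* if every $\nu_i$ equals zero. The unit coefficient on $z_i$ fixes the scale of payoffs, and any other covariates are conditioned on.

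Let $M=\max_{i,y}|\alpha_i(y_{-i})|$. Let $\bar a_{ij}$ be the largest absolute change in $\alpha_i$ caused by a change in $y_j$ alone.

**Assumption 1.** The variables $z,e,\nu_1,\dots,\nu_n$ are mutually independent, and $z$ has a positive density on $\mathbb R^n$. Locations are normalized by $\alpha_i(0)=0$ and $\mathbb E\nu_i=0$.

**Assumption 2.** For every $i$ there is a $j\ne i$ with $\bar a_{ji}>0$.

If no rival cared about $i$'s action, play could depend on her shocks only through $e_i+\nu_i$. Assumption 2 excludes this case.

**Definition 1.** The class $\mathcal G$ consists of the mean-zero distributions with a continuous density that vanishes at $\pm\infty$, and such that each of the two functions $\psi(x)=-\log\Pr(\pm\nu>x)$ is finite and satisfies
$$\psi(x)/x\to\infty,\qquad \psi(x+1)/\psi(x)\to1\qquad\text{as }x\to\infty .$$

Thus the tails are thinner than exponential but not as thin as doubly exponential. The class contains the centered finite normal mixtures and the densities proportional to $\exp(-|x|^p)$ with $p>1$. Apart from continuity and the mean, it leaves the density free on any bounded set. I write $g_i$ for the density of $G_i$.

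### 3.2. Distribution of Play

The *distribution of play* is the Borel function $h_y(z,e)=\Pr(y\mid z,e)$. A *structure* is a tuple $(\alpha,G,F,h)$, where $G=(G_i)_i$. It generates the choice probabilities
$$P_y(z)=\int h_y(z,e)\,dF(e).$$
Two structures are *observationally equivalent* if their choice probabilities agree almost everywhere. Primes always refer to a second structure.

**Assumption 3 (Exclusion Restriction).** The distribution of play depends on $(z,e)$ only through $v=z-e$.

This is the restriction used by Kashaev and Salcedo (2019). It implies $P_y=h_y*F$. Under it, two distributions of play count as equal if they agree for almost every $v$.

### 3.3. Solution Concepts

A *solution concept* assigns a set of distributions of play to each $(\alpha,G)$. I maintain only rationalizability (Dekel et al., 2007). As in Aradillas-López and Tamer (2008), it can be described by intervals of cutoffs.

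Given compact intervals $X=(X_1,\dots,X_n)$, say that a joint law of $(\nu,y)$ *obeys* $X$ if:

- the $\nu_j$ are independent with laws $G_j$; and
- almost surely, $y_j=1$ when $\nu_j<\min X_j$, and $y_j=0$ when $\nu_j>\max X_j$.

Let $X_i^0(v)=[v_i-M,v_i+M]$. Let $X_i^{k+1}(v)$ be the closure of the set of values $v_i+\mathbb E\,\alpha_i(y_{-i})$ over all laws that obey $X^k(v)$. These are nested compact intervals.

**Assumption 4 (Rationalizability).** For every $(z,e)$, $h(z,e)$ is the $y$-marginal of a law that obeys $X^k(z-e)$ for all $k$.

Equilibrium cutoffs survive every round, so all mixtures of Bayesian Nash equilibria are allowed. So is play based on mistaken or correlated conjectures.

Two laws that obey $X^k$ can be coupled so that they share $\nu$. They can then differ in $y_j$ only when $\nu_j\in X_j^k$. The lengths of the intervals therefore satisfy
$$|X_i^{k+1}|\le\sum_{j\ne i}\bar a_{ij}\Pr(\nu_j\in X_j^k).\tag{1}$$

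## 4. Discernibility of Information and Behavior

### 4.1. Definition of Discernibility

The following definition extends that of Kashaev and Salcedo from solution concepts to arbitrary hypotheses.

**Definition 2.** Let $\Psi$ be a set of structures. A subset $S\subseteq\Psi$ is *discernible* relative to $\Psi$ if no structure in $S$ is observationally equivalent to a structure in $\Psi\setminus S$.

### 4.2. A Factorization of Equilibrium Play

Consider two players with $\alpha_i(y_j)=a_iy_j$. Suppose that each $G_i$ has a bounded continuous density and a moment generating function that is finite near zero. Equilibrium cutoffs solve
$$x_1=v_1+a_1G_2(x_2),\qquad x_2=v_2+a_2G_1(x_1).\tag{2}$$
Let $K\subset\mathbb R^2$ be a compact set outside which
$$|a_1a_2|\,\kappa_1\kappa_2<1,\qquad\text{where }\kappa_i=\sup\{g_i(x):|x-v_i|\le M\}.\tag{3}$$
Such a set exists if $G_1,G_2\in\mathcal G$. It can be taken empty if $|a_1a_2|\sup g_1\sup g_2<1$. Outside $K$, system (2) has a unique solution $x(v)$, and rationalizable play coincides with it (Lemma A.2).

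Call a pair of bounded measurable functions $(q,r)$ a *reduced play* if, almost everywhere outside $K$,
$$q=G_2(x_2(v)),\qquad r=G_1(x_1(v))\,G_2(x_2(v)).$$
These are the probabilities that player 2 enters and that both players enter. They are unrestricted inside $K$.

For a measure $\mu$, write $\mathcal L[\mu](s)=\int e^{s\cdot v}\mu(dv)$. Extend this to distributional derivatives by $\mathcal L[\partial_i\mu]=-s_i\mathcal L[\mu]$. On imaginary arguments, $\mathcal L$ is the Fourier transform.

The variable $U_i=G_i(\nu_i)$ is uniform on $[0,1]$. Define
$$Z_i(\sigma,\tau)=\mathbb E\,e^{\sigma\nu_i+\tau U_i},\qquad m_i=\partial_\tau Z_i/Z_i,$$
$$Z(s)=Z_1(s_1,-a_2s_2)\,Z_2(s_2,-a_1s_1),$$
$$T(s)=1-a_2s_2\,m_1(s_1,-a_2s_2)-a_1s_1\,m_2(s_2,-a_1s_1).$$

**Proposition 4.1.** *For every reduced play there are finite signed measures $\gamma_q,\gamma_r$, supported in $K$, such that*
$$\mathcal L[\partial_1q]=a_2Z-s_1\mathcal L[\gamma_q],\qquad \mathcal L[\partial_1\partial_2r]=ZT+s_1s_2\,\mathcal L[\gamma_r].$$

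*Proof.* Let $V(x)=(x_1-a_1G_2(x_2),\,x_2-a_2G_1(x_1))$, so that the equilibria at $v$ are the points of $V^{-1}(v)$. This map is $C^1$, stays at a bounded distance from the identity, and has Jacobian $J=1-a_1a_2g_1g_2$. Here $G_i$ and $g_i$ are evaluated at $x_i$. Write $V_*\phi$ for the image of the measure $\phi(x)\,dx$ under $V$.

The map $V$ sends $V^{-1}(K^c)$ bijectively onto $K^c$, and $J>0$ there. By a change of variables, the measures
$$\gamma_q=q\,dv-V_*(G_2J),\qquad \gamma_r=r\,dv-V_*(G_1G_2J)$$
are supported in $K$.

For a test function $\chi$, the chain rule gives
$$J\,(\partial_1\chi)\circ V=(\partial_1+a_2g_1\partial_2)(\chi\circ V),\qquad (\partial_2\chi)\circ V=\partial_2(\chi\circ V)+a_1g_2\,(\partial_1\chi)\circ V.$$
Integrate by parts, noting that $g_1$ does not depend on $x_2$. The two identities yield, for every $C^1$ function $\phi$,
$$\partial_1V_*(\phi J)=V_*(\partial_1\phi+a_2g_1\partial_2\phi),\qquad \partial_2V_*(g_1G_2)=V_*(g_1g_2)+a_1\partial_1V_*(g_1g_2G_2).$$
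Taking $\phi=G_2$ and then $\phi=G_1G_2$ gives
$$\partial_1V_*(G_2J)=a_2V_*(g_1g_2),$$
$$\partial_1\partial_2V_*(G_1G_2J)=V_*(g_1g_2)+a_1\partial_1V_*(g_1g_2G_2)+a_2\partial_2V_*(g_1g_2G_1).$$
Finally, $V_*(g_1g_2)$ is the law of $V(\nu)$, and
$$s\cdot V(\nu)=(s_1\nu_1-a_2s_2U_1)+(s_2\nu_2-a_1s_1U_2)$$
is a sum of two independent terms. Taking transforms proves the claim. ∎

From now on, write $A=\mathcal L[\partial_1\partial_2r]$ and, when $a_2\ne0$, $B=\mathcal L[\partial_1q]/a_2$. Convolution with $F$ multiplies both by the same factor, so the data determine $A/B$. If $K$ is empty, this ratio equals $T$, which involves only the payoffs and the private shocks.

### 4.3. Identification

**Theorem 4.2.** *Consider two observationally equivalent structures that satisfy Assumptions 1–4, and suppose that $G_i\in\mathcal G$ for all $i$.*

*(i) The distributions $G_i'$ cannot all have bounded support. In particular, the second structure does not have complete information.*

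*(ii) If $G_i'\in\mathcal G$ for all $i$, then $\alpha=\alpha'$, $G=G'$, and $F$ and $F'$ have the same bivariate marginals.*

*(iii) If in addition $F=F'$, which holds automatically when $n=2$, then $h=h'$.*

The proof is in Appendix A. The theorem places no condition on $F$, which may be discrete or singular, may lack moments, and may have a characteristic function with zeros. No completeness assumption is needed, and the number of equilibria is unrestricted.

To see where the law of $\nu_1$ comes from, let $s_2$ grow. The transforms then concentrate on markets in which player 2 is almost certain to enter. Player 1 faces almost no strategic uncertainty in those markets, but player 2's cutoff still moves with her belief $G_1(x_1)$ about player 1. That belief responds to $e_1$ and not to $\nu_1$.

### 4.4. Discernible Hypotheses

Among the structures that satisfy Assumptions 1–4, let $\Psi_0$ contain those with complete information, and let $\Psi_1$ contain those with every $G_i\in\mathcal G$.

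**Corollary 4.3.** *Relative to $\Psi_0\cup\Psi_1$, complete information is discernible. If $n=2$, so is every subset of $\Psi_1$.*

*Proof.* The first claim is Theorem 4.2(i). If $n=2$, the theorem shows that a member of $\Psi_1$ is equivalent to no other member of $\Psi_0\cup\Psi_1$. ∎

With two players, the data therefore reveal whether there is private information. If there is, they also reveal how large it is for each player, whether play is a mixture of Bayesian Nash equilibria, and whether a single equilibrium is played at each $v$.

## 5. Beyond the Exclusion Restriction, Thin Tails, and Large Support

Kashaev and Salcedo (2019, Proposition 4.5) show that, without the exclusion restriction, Nash equilibrium cannot be discerned from other rationalizable behavior. The shock distributions are more robust.

Let $\mathcal F$ be the class of laws of $e^N+e^B$, where $e^N$ is a possibly degenerate normal vector and $e^B$ is an independent bounded vector. The covariance matrix of $e^N$ and the law of $e^B$ are both unknown.

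**Theorem 5.1.** *Consider two observationally equivalent structures that satisfy Assumptions 1, 2 and 4, with all private shocks in $\mathcal G$. If $F$ and $F'$ have everywhere finite moment generating functions, then $\alpha=\alpha'$ and $G=G'$. If $F,F'\in\mathcal F$, then also $F=F'$.*

Here selection may depend on $z$ and $e$ in any measurable way. If Assumption 3 also holds, Theorem 4.2(iii) identifies $h$. Corollary 4.3 then holds in full for every $n$, once $\Psi_1$ is restricted to $F\in\mathcal F$.

Thin tails serve to overcome multiplicity. When the equilibrium is unique, a different argument applies.

**Theorem 5.2.** *Consider the structures that satisfy Assumptions 1, 2 and 4 and the following two conditions.*

*(i) Each $G_i$ has a bounded continuous density, a moment generating function that is finite near zero, and a characteristic function without real zeros.*

*(ii) For every $i$, $\sum_{j\ne i}\bar a_{ij}\sup g_j<1$.*

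*Any two such structures that are observationally equivalent are equal.*

Condition (i) holds for the logistic, Laplace, normal, and centered Gumbel distributions. The law $F$ is again arbitrary. The proof gives an explicit formula for the Fourier coefficients of each quantile function.

Finally, as in Kashaev (2022), a normal component in the unobservables can replace large support.

**Corollary 5.3.** *Suppose that both structures satisfy Assumption 3, and that in each the public shock is a nonsingular normal vector plus an independent vector. Then Theorems 4.2, 5.1 and 5.2 remain true if the density of $z$ is positive only on some nonempty open set.*

*Proof.* Each $P_y=h_y*F$ is the convolution of a bounded function with a normal density, so it is real analytic. Choice probabilities that agree on an open set thus agree on $\mathbb R^n$. ∎

## 6. Conclusion

The division of payoff shocks into public and private parts need not be assumed. Under the conditions above it can be recovered from the joint distribution of choices and covariates, without parametric forms and without knowing how equilibria are selected. The example in Section 2 shows that some restriction on the private shocks is necessary.

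Three questions remain open. With three or more players, multiple equilibria, and an arbitrary $F$, I identify only the bivariate marginals of $F$. Logistic private shocks are covered only under weak interactions. And I have not treated structures in which some players have private information while others have none. The results also concern identification only. The arguments use tails and analytic continuation, so they do not by themselves deliver a precise estimator.

## References

Aguirregabiria, V. and Mira, P. (2019). Identification of games of incomplete information with multiple equilibria and unobserved heterogeneity. *Quantitative Economics*, 10(4):1659–1701.

Aradillas-López, A. and Tamer, E. (2008). The identification power of equilibrium in simple games. *Journal of Business & Economic Statistics*, 26(3):261–283.

Bajari, P., Hong, H., and Ryan, S. P. (2010). Identification and estimation of a discrete game of complete information. *Econometrica*, 78(5):1529–1568.

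Dekel, E., Fudenberg, D., and Morris, S. (2007). Interim correlated rationalizability. *Theoretical Economics*, 2(1):15–40.

de Paula, Á. and Tang, X. (2012). Inference of signs of interaction effects in simultaneous games with incomplete information. *Econometrica*, 80(1):143–172.

Gassiat, E., Le Corff, S., and Lehéricy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Annals of Statistics*, 50(1):303–323.

Grieco, P. L. E. (2014). Discrete games with flexible information structures: an application to local grocery markets. *RAND Journal of Economics*, 45(2):303–340.

Han, S., Kaido, H., and Magnolfi, L. (2026). Testing information ordering for strategic agents. arXiv:2402.19425.

Hörmander, L. (1990). *The Analysis of Linear Partial Differential Operators I*, 2nd edition. Springer.

Kashaev, N. (2022). Identification and estimation of multinomial choice models with latent special covariates. arXiv:1811.05555.

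Kashaev, N. and Salcedo, B. (2019). Discerning solution concepts. arXiv:1909.09320.

Khan, S. and Nekipelov, D. (2018). Information structure and statistical information in discrete response models. *Quantitative Economics*, 9(2):995–1017.

Kohlberg, E. and Mertens, J.-F. (1986). On the strategic stability of equilibria. *Econometrica*, 54(5):1003–1037.

Lewbel, A. and Tang, X. (2015). Identification and estimation of games with incomplete information using excluded regressors. *Journal of Econometrics*, 189(1):229–244.

Liu, N., Vuong, Q., and Xu, H. (2017). Rationalization and identification of binary games with correlated types. *Journal of Econometrics*, 201(2):249–268.

Magnolfi, L. and Roncoroni, C. (2023). Estimation of discrete games with weak assumptions on information. *Review of Economic Studies*, 90(4):2006–2041.

Rudin, W. (1991). *Functional Analysis*, 2nd edition. McGraw-Hill.

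Seim, K. (2006). An empirical model of firm entry with endogenous product-type choices. *RAND Journal of Economics*, 37(3):619–640.

Tamer, E. (2003). Incomplete simultaneous discrete response model with multiple equilibria. *Review of Economic Studies*, 70(1):147–165.

Xu, G., Liu, H., Tong, L., and Kailath, T. (1995). A least-squares approach to blind channel identification. *IEEE Transactions on Signal Processing*, 43(12):2982–2993.

## A. Omitted Proofs

A function of a real variable $t$ is *negligible* as $t\to+\infty$, or as $t\to-\infty$, if it is $O(e^{-C|t|})$ for every $C$. An entire function $f$ has *exponential type* if $|f(t)|\le Ce^{C|t|}$ on $\mathbb C$ for some $C$. The transform of a compactly supported distribution is entire, with exponential type in each variable. So is $\tau\mapsto Z_i(\sigma,\tau)$, because $U_i$ is bounded. The imaginary unit is written $\mathrm i$.

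### A.1. Payoffs and Two-Player Subgames

**Lemma A.1.** *Under Assumptions 1 and 4, observationally equivalent structures have the same $\alpha$.*

*Proof.* Fix $i$ and $\bar y_{-i}$. For $j\ne i$, let $z_j\to+\infty$ if $\bar y_j=1$ and $z_j\to-\infty$ otherwise. For each $e$, the probability of $\bar y_{-i}$ tends to one uniformly over the laws that obey $X^0$. Hence $X_i^1$ converges to the point $v_i+\alpha_i(\bar y_{-i})$. For all but countably many $z_i$, it follows that
$$\Pr(y_i=1\mid z)\to\Pr\big(e_i+\nu_i\le z_i+\alpha_i(\bar y_{-i})\big).$$
By Fubini's theorem, for almost every $z_i$ the limit can be taken along points where the two structures agree. The case $\bar y_{-i}=0$ determines the law of $e_i+\nu_i$. The other cases determine translates of that law, and hence $\alpha_i$. ∎

A *subgame* consists of two players, relabeled 1 and 2, and an action profile $\bar y$ for the others. Absorb the constants $\alpha_i(0,\bar y)$ into $e_i$ for $i=1,2$, and double $M$. Then $\alpha_i(y_j,\bar y)=a_iy_j$. By Lemma A.1 this translation is the same in both structures.

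The phrase "the others go to infinity" means that, for $k\ge3$, $v_k\to+\infty$ if $\bar y_k=1$ and $v_k\to-\infty$ otherwise. If $n=2$, no limit is taken. Let $F_{12}$ be the law of $(e_1,e_2)$.

**Lemma A.2.** *Suppose that $G_1,G_2$ have bounded densities and that (3) holds at $(v_1,v_2)$. Then (2) has a unique solution $x$. As the others go to infinity, every rationalizable law of $(y_1,y_2)$ converges to the law of $(\mathbf 1\{\nu_1<x_1\},\mathbf 1\{\nu_2<x_2\})$.*

*Proof.* By (3), the map $p\mapsto G_2(v_2+a_2G_1(v_1+a_1p))$ is a contraction of $[0,1]$. This gives existence and uniqueness.

Let $D_i^k$ be the largest distance from $x_i$ to a point of $X_i^k$. It decreases in $k$ to some limit $D_i$. Let $\varepsilon$ be the supremum of $\Pr(y_{-12}\ne\bar y)$ over the laws that obey $X^0$. Then $\varepsilon\to0$ as the others go to infinity.

A law that obeys $X^k$ has $|\mathbb Ey_2-G_2(x_2)|\le\kappa_2D_2^k$. Therefore $D_1^{k+1}\le|a_1|\kappa_2D_2^k+2M\varepsilon$, and symmetrically for player 2. Letting $k\to\infty$ and using (3) gives $D_i=O(\varepsilon)$. Finally, $y_i=\mathbf 1\{\nu_i<x_i\}$ unless $|\nu_i-x_i|\le D_i$. ∎

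**Lemma A.3.** *Take two observationally equivalent structures that satisfy Assumptions 1, 3 and 4, and fix a subgame. There are measurable functions $q,r,q',r':\mathbb R^2\to[0,1]$ such that*
$$q*F_{12}=q'*F_{12}',\qquad r*F_{12}=r'*F_{12}'.\tag{4}$$
*If a structure satisfies the hypotheses of Section 4.2 in this subgame, its pair is a reduced play. If all its private shocks are bounded, then $\partial_1q$ and $\partial_1\partial_2r$ have compact support.*

*Proof.* Let $C_N$ be the cube in which each coordinate $k\ge3$ ranges over $[N,2N]$ if $\bar y_k=1$, and over $[-2N,-N]$ otherwise. Let $q_N(v_1,v_2)$ and $r_N(v_1,v_2)$ be the averages of $\mathbb E[y_2\mid v]$ and $\mathbb E[y_1y_2\mid v]$ over $v_{-12}\in C_N$.

Shifting the cube by $e_{-12}$ changes these averages by at most $\min\{1,\sum_{k\ge3}|e_k|/N\}$. So the average of $\mathbb E[y_2\mid z]$ over $z_{-12}\in C_N$ equals $q_N*F_{12}+o(1)$, uniformly in $(z_1,z_2)$. The same holds for $r_N$ and for the second structure. Pass to a subsequence along which all four functions converge weak-* in $L^\infty$. Convolution with a probability measure is weak-* continuous, so (4) holds.

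The claim about reduced play follows from Lemma A.2.

Now suppose that the private shocks are bounded. Choose $L$ with $|\nu_i|+M<L$ almost surely for all $i$. Any player with $|v_i|>L$ chooses $y_i=\mathbf 1\{v_i>0\}$ under every law that obeys $X^0$. If all players but one do so, the remaining player's interval $X^1$ is a single point. Hence, almost everywhere:

- on each component of $\{|v_1|>L\}$, both $q$ and $r$ depend only on $v_2$;
- on each component of $\{|v_2|>L\}$, $q$ is constant and $r$ depends only on $v_1$.

So both derivatives vanish outside $[-L,L]^2$. ∎

In each case used below, $A,B,A',B'$ are holomorphic on a convex tube around $\mathrm i\mathbb R^2$. Differentiating (4) and taking Fourier transforms gives
$$A\,\mathcal L[F_{12}]=A'\mathcal L[F'_{12}],\qquad B\,\mathcal L[F_{12}]=B'\mathcal L[F'_{12}]\qquad\text{on }\mathrm i\mathbb R^2,\tag{5}$$
where the second equation requires $a_2\neq0$. Characteristic functions do not vanish near the origin. By the identity theorem,
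$$AB'=A'B\tag{6}$$
throughout the tube. When the private shocks are in $\mathcal G$ or bounded, the tube is all of $\mathbb C^2$.

### A.2. Proof of Theorem 4.2

Lemma A.1 gives $\alpha=\alpha'$.

*Step 1: Removing selection.* Fix a subgame with $a_2\ne0$ and $G_1,G_2\in\mathcal G$. By Proposition 4.1, for real $s$,
$$A=ZT+O(e^{C|s|}),\qquad B=Z+O(e^{C|s|}).\tag{7}$$
Also $|T|\le1+C|s|$, because $0\le m_i\le1$.

Fix one coordinate of $s$ and let the other, $t$, tend to $\pm\infty$. One factor of $Z$ is at least a positive constant times $e^{-C|t|}$. The reciprocal of the other factor is negligible by Lemma B.1. Hence $B>0$ eventually, and $A/B-T$ is negligible. Applying Lemma B.1 to the terms of $T$ gives, for each fixed real $\sigma$,
$$\frac AB(\sigma,t)=1-a_1\sigma-a_2t\,m_1(\sigma,-a_2t)+\text{negligible}\qquad(t\to+\infty),\tag{8}$$
$$\frac AB(t,\sigma)=1-a_2\sigma\mathbf 1\{t>0\}-a_1t\,m_2(\sigma,-a_1t)+\text{negligible}\qquad(t\to\pm\infty).\tag{9}$$

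*Step 2: The private shocks.* Suppose that all $G_i'\in\mathcal G$. Take any player and call her player 1. By Assumption 2 she belongs to a subgame with $a_2\ne0$. By (6) and (8), the difference $m_1(1,-a_2t)-m_1'(1,-a_2t)$ is negligible as $t\to+\infty$. The function
$$Z_1'(1,\tau)\,\partial_\tau Z_1(1,\tau)-Z_1(1,\tau)\,\partial_\tau Z_1'(1,\tau)$$
therefore has exponential type and is negligible along a real half-line. By Lemma B.2 it vanishes. Thus $Z_1(1,\cdot)=c\,Z_1'(1,\cdot)$ for some $c>0$.

Let $Q_1$ be the quantile function of $G_1$. Then
$$Z_1(1,\tau)=\int_0^1e^{Q_1(u)}e^{\tau u}\,du.$$
Uniqueness of Laplace transforms gives $Q_1-Q_1'=\log c$ almost everywhere. Both means are zero, so $G_1=G_1'$.

*Step 3: The ratio $A/B$ cannot come from compactly supported distributions.* In the setting of Step 1, I claim that if $A^*$ and $B^*$ are transforms of compactly supported distributions and $AB^*=A^*B$, then $B^*\equiv0$.

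Suppose not. Choose a real $\sigma\ne0$ such that $k(t)=B^*(t,\sigma)$ is not identically zero. Let $N(t)=Z_2(\sigma,-a_1t)$ and
$$W(t)=A^*(t,\sigma)N(t)-k(t)\big[N(t)-a_1t\,(\partial_\tau Z_2)(\sigma,-a_1t)\big].$$
The functions $k$, $N$ and $W$ have exponential type. Multiplying (9) by $kN$ shows that $W$ is negligible as $t\to-\infty$, and that $W+a_2\sigma kN$ is negligible as $t\to+\infty$. By Lemma B.2 both functions vanish identically, so $kN\equiv0$. This is impossible, because $N>0$ on the real line.

*Step 4: Part (i).* Suppose that all $G_i'$ have bounded support, and take a subgame with $a_2\ne0$. By Lemma A.3, $A'$ and $B'$ are transforms of compactly supported distributions. By (6) and Step 3, $B'\equiv0$. But (5) and Proposition 4.1 give $B'(0)=B(0)=1$, a contradiction.

*Step 5: The public shocks.* In part (ii), Step 2 gives $G=G'$. Take any subgame. If $a_1a_2=0$, then $K$ can be taken empty, and so $A=A'$.

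Otherwise, $q'-q$ and $r'-r$ vanish outside a compact set, and (6) reads
$$A\,(B'-B)=(A'-A)\,B.$$
Step 3 gives $B'=B$, and hence again $A'=A$.

The function $A$ is entire with $A(0)=1$, so it is nonzero on a dense subset of $\mathrm i\mathbb R^2$. By (5) and continuity, $F_{12}=F_{12}'$. This proves part (ii).

*Step 6: The distribution of play.* If $F=F'$, then $(h_y-h_y')*F=0$ for each $y$. Assumption 4 bounds both $h_y(v)$ and $h'_y(v)$ by
$$\prod_{i:\,y_i=1}G_i(v_i+M)\prod_{i:\,y_i=0}\big(1-G_i(v_i-M)\big).\tag{10}$$
Lemma B.3 therefore applies and gives $h_y=h_y'$ almost everywhere. ∎

### A.3. Proof of Theorem 5.1

Lemma A.1 gives $\alpha=\alpha'$.

*Step 1: The private shocks.* Fix a subgame with $a_2\ne0$. Choose a sequence of values of $z_{-12}$ along which the others go to infinity and the two structures agree for almost every $(z_1,z_2)$. Pass to a subsequence along which $\mathbb E[y_2\mid z]$ and $\mathbb E[y_1y_2\mid z]$ converge weak-* as functions of $(z_1,z_2)$. The limits $\bar q$ and $\bar r$ are common to the two structures.

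Let $(q,r)$ be any reduced play for the first structure with values in $[0,1]$. Lemma A.2 and bounded convergence give, almost everywhere,
$$|\bar q-q*F_{12}|\le\mathbf 1_K*F_{12},\qquad|\bar r-r*F_{12}|\le\mathbf 1_K*F_{12}.$$
For real $s$, the transform of the right-hand side is $\mathcal L[F_{12}](s)\int_Ke^{s\cdot v}dv$. Hence
$$\mathcal L[\partial_1\partial_2\bar r]=\mathcal L[F_{12}]\big(ZT+O(e^{C|s|})\big),\qquad \mathcal L[\partial_1\bar q]/a_2=\mathcal L[F_{12}]\big(Z+O(e^{C|s|})\big).$$
These are the estimates (7), multiplied by a common positive factor. So the ratio of the two left-hand sides satisfies (8). The same ratio satisfies (8) for the second structure. Step 2 of Section A.2 now gives $G=G'$.

*Step 2: The public shocks.* Return to the full game, and write $\bar G_i=1-G_i$. The densities vanish at infinity. By (1), there is therefore an $L$ such that the intervals $X_i^k(v)$ shrink to points whenever $v\in O=(L,\infty)^n$. On $O$, the probability $h_0$ that nobody enters is thus a function $u(v)$ common to both structures.

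Set $u=0$ outside $O$, and let $w(v)=\mathbf 1\{v\notin O\}\prod_i\bar G_i(v_i-M)$. With $v=z-e$,
$$u(v)\le h_0(z,e)\le u(v)+w(v),\qquad h_0(z,e)\ge\prod_i\bar G_i(v_i+M).$$
For $s\in(0,\infty)^n$, the first pair of bounds gives
$$\mathcal L[F]\,\mathcal L[u]\le\mathcal L[P_0]\le\mathcal L[F]\big(\mathcal L[u]+\mathcal L[w]\big),$$
and the same holds with $F'$ in place of $F$.

Fix $d\in(0,\infty)^n$, put $s=td$, and let $\Pi=\prod_iZ_i(s_i,0)/s_i$. Since $\int e^{\sigma x}\bar G_i(x)\,dx=Z_i(\sigma,0)/\sigma$ for $\sigma>0$, we have
$$\mathcal L[u]+\mathcal L[w]\ge e^{-Ct}\,\Pi,\qquad \mathcal L[w]\le e^{Ct}\,\Pi\sum_j\frac1{Z_j(s_j,0)}.$$
The second bound comes from covering the complement of $O$ by the half-spaces $\{v_j\le L\}$. By Lemma B.1, $\mathcal L[w]/\mathcal L[u]$ is negligible. Hence so is $\mathcal L[F](td)/\mathcal L[F'](td)-1$.

Write $\mathcal L[F](s)=\exp(s^{\top}\Sigma s/2)\,\Phi(s)$, where $\Phi$ is the moment generating function of a bounded vector, and do likewise for $F'$. The logarithms of $\Phi(td)$ and $\Phi'(td)$ are $O(t)$, which forces $d^{\top}\Sigma d=d^{\top}\Sigma'd$. It follows that $\Phi(td)-\Phi'(td)$ is negligible. This function of $t$ has exponential type, so it vanishes by Lemma B.2. Thus $F$ and $F'$ have the same moment generating function on the positive orthant, and $F=F'$. ∎

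### A.4. Proof of Theorem 5.2

By (1) and condition (ii), the intervals $X_i^k(v)$ shrink to points for every $v$. So $h$ is determined by $(\alpha,G)$ and satisfies Assumption 3. Lemma A.1 gives $\alpha=\alpha'$.

Take any player, call her player 1, and choose a subgame with $a_2\ne0$. Condition (ii) allows $K=\emptyset$. By Proposition 4.1 and (6), $T=T'$ as meromorphic functions on a tube around $\mathrm i\mathbb R^2$.

Put $\tau=-a_2s_2$. Since $Z_1(0,\tau)=(e^\tau-1)/\tau$,
$$\partial_{s_1}T(0,s_2)=\tau\,\frac{d}{d\tau}\left[\frac{\tau}{e^\tau-1}\int_0^1Q_1(u)e^{\tau u}\,du\right]-a_1m_2(s_2,0).$$
The denominator of $m_2(s_2,0)$ on the imaginary axis is the characteristic function of $\nu_2$. So the last term is holomorphic near that axis. For each integer $k\ne0$, the double pole of the first term then gives
$$\int_0^1Q_1(u)e^{2\pi\mathrm iku}\,du=\frac1{4\pi^2k^2}\lim_{\tau\to2\pi\mathrm ik}(\tau-2\pi\mathrm ik)^2\,\partial_{s_1}T\big(0,-\tau/a_2\big).$$
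The coefficient for $k=0$ is $\mathbb E\nu_1=0$. Thus $Q_1$ and $Q_1'$ are integrable functions with the same Fourier coefficients, and $G_1=G_1'$.

It follows that $G=G'$ and $h=h'$, so $h_0*(F-F')=0$. The function $h_0$ is not almost everywhere zero, and it is bounded by (10) with $y=0$. Lemma B.3 gives $F=F'$. ∎

## B. Auxiliary Results

**Lemma B.1.** *Let $G_i\in\mathcal G$ and fix a real $\tau$. Then $Z_i$ is entire. As $t\to+\infty$, the functions $1/Z_i(\pm t,\tau)$, $1-m_i(t,\tau)$ and $m_i(-t,\tau)$ are negligible.*

*Proof.* All exponential moments are finite because $\psi(x)/x\to\infty$, so $Z_i$ is entire. The weight $e^{\tau U_i}$ lies between two positive constants, so it suffices to take $\tau=0$. By reflection, it also suffices to treat the right tail.

For every $x$, $Z_i(t,0)\ge e^{tx-\psi(x)}$. Hence $1/Z_i(t,0)$ is negligible.

Fix $C>0$. For large $t$, choose $x_t$ with $\psi(x_t)=Ct$. Then $x_t\to\infty$, so eventually $\psi(x_t+3C)\le2Ct$. The previous bound at $x=x_t+3C$ gives $Z_i(t,0)\ge e^{tx_t+Ct}$. Splitting the expectation at $x_t$, and using $1-U_i=e^{-\psi(\nu_i)}$,
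$$\mathbb E\big[(1-U_i)e^{t\nu_i}\big]\le e^{tx_t}+e^{-Ct}Z_i(t,0)\le2e^{-Ct}Z_i(t,0).$$
So $1-m_i(t,0)\le2e^{-Ct}$ for all large $t$. ∎

The next fact is classical.

**Lemma B.2.** *An entire function of exponential type that is negligible along a real half-line is identically zero.*

*Proof.* By reflection, take the positive half-line. Let $f(t)=\sum_kc_kt^k$. The function $\phi(\zeta)=\int_0^\infty f(t)e^{-\zeta t}dt$ is entire. For large real $\zeta$ it equals $\sum_kk!\,c_k\zeta^{-k-1}$. Because $f$ has exponential type, this series converges outside some disk, and so it equals $\phi$ there. Thus $\phi$ vanishes at infinity. By Liouville's theorem $\phi\equiv0$, and every $c_k$ is zero. ∎

**Lemma B.3.** *Let $u$ be a measurable function on $\mathbb R^n$ with $|u(v)|\le C\prod_i\min\{1,e^{-\lambda\epsilon_iv_i}\}$ for some $\lambda>0$ and signs $\epsilon_i=\pm1$. Let $\mu$ be a finite signed measure. If $u*\mu=0$, then $\mu=0$ or $u=0$ almost everywhere.*

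*Proof.* I use two published results.

(a) If $u\in L^\infty$, $f\in L^1$ and $u*f=0$, then the distributional Fourier transform of $u$ is supported in the zero set of the Fourier transform of $f$ (Rudin, 1991, Theorem 9.3).

(b) Let $\Omega\subseteq\mathbb R^n$ be open and let $\Gamma$ be an open convex cone. Suppose that a function is holomorphic on $\{\sigma+\mathrm i\xi:\sigma\in\Gamma,\ |\sigma|<\delta,\ \xi\in\Omega\}$ and is $O(|\sigma|^{-N})$ there. If its distributional limit on $\Omega$ as $\sigma\to0$ is zero, then the function is zero (Hörmander, 1990, Theorem 3.1.15).

Reflect coordinates so that every $\epsilon_i=1$, and suppose that $\mu\ne0$. Apply (a) with $f$ equal to the convolution of $\mu$ with a normal density. It shows that the Fourier transform of $u$ vanishes on some open ball $\Omega$.

The function $\mathcal L[u](\sigma+\mathrm i\xi)$ is holomorphic for $\sigma\in(0,\lambda)^n$. It is $O(|\sigma|^{-n})$ for small $\sigma$ in the cone $\Gamma=\{\sigma:\min_i\sigma_i>|\sigma|/(2\sqrt n)\}$. As $\sigma\to0$ in $\Gamma$, $e^{\sigma\cdot v}u(v)$ converges boundedly to $u(v)$. So the distributional limit of $\mathcal L[u]$ is the Fourier transform of $u$, which is zero on $\Omega$. By (b) and the identity theorem, $\mathcal L[u]\equiv0$. Hence $u=0$ almost everywhere. ∎
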